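\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{remark}{\rm\bf Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\grad}{grad}

\title{An answer to the Candela--S\'anchez question on geodesic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed complete flat pseudo-Riemannian manifolds, of every index $\ge2$, which become geodesically incomplete after a conformal change of the metric, and we show that this cannot happen to a closed Lorentzian manifold of constant curvature. We also construct closed Lorentzian manifolds realizing all eight combinations of timelike, null and spacelike completeness.
\end{abstract}

\maketitle

\subsection*{Definitions and results.}
Manifolds are connected, and all data are $C^\infty$. A metric has \emph{signature} $(p,q)$ if it has $p$ negative and $q$ positive squares. It is \emph{complete} if all its maximal geodesics are defined on $\R$. It is \emph{timelike}, \emph{null} or \emph{spacelike complete} if this holds for the geodesics of that type. The metrics \emph{conformal} to $g$ are the metrics $\Omega g$, where $\Omega>0$ is a globally defined function.

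\vspace{1ex}

A. M. Candela and M. S\'anchez \cite[\S1]{CS} asked \emph{whether a closed pseudo-Riemannian manifold conformal to one of constant curvature must be complete}. The Lorentzian case was posed again in \cite[\S4.4]{Sa}. Closed Lorentzian manifolds of constant curvature are complete by theorems of Y. Carri\`ere \cite{Ca} and B. Klingler \cite{Kl}. Completeness of a whole conformal class on a closed manifold was known in the presence of symmetry, for instance if the class contains a homogeneous metric, or is Lorentzian and has a timelike conformal Killing field \cite[\S3]{CS}. We answer both versions of the question.

\vspace{1ex}
\noindent{\bf (A)} \emph{Let $p,q\ge2$ and $p+q\ge7$. There is a closed manifold with a complete flat metric of signature $(p,q)$ which is conformal to an incomplete metric.}

\vspace{1ex}
\noindent{\bf (B)} \emph{A closed Lorentzian manifold conformal to one of constant curvature is complete.}
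\vspace{1ex}

In \cite{CS} the question is tied to a second one. On open manifolds the three types of completeness are logically independent, by examples of Kundt, Geroch and Beem, and \cite[\S3.1]{CS} asks about closed manifolds (see \cite{CR} for tori). We prove full independence. The same examples show that (B) fails if constant curvature is replaced by completeness.

\vspace{1ex}
\noindent{\bf (C)} \emph{Let $n\ge5$. Each of the eight subsets of $\{$timelike, null, spacelike$\}$ is the set of types of the incomplete geodesics of some closed Lorentzian $n$-manifold. Moreover, some complete closed Lorentzian $n$-manifold is conformal to a timelike incomplete one.}
\vspace{1ex}

All our examples use the idea of V. S. Matveev and Y. Nikolayevsky \cite{MN}: a hyperbolic automorphism of a torus absorbs an exponential rescaling, so that a curve can wind infinitely often around a closed mapping torus in finite time. Put $\lambda=\frac{3+\sqrt5}2$, and let $a\mapsto\bar a$ be the conjugation of $\Z[\lambda]$, so that $\bar\lambda=\lambda^{-1}$. Consider the lattice $\Lambda=\{(a,\bar a)\mid a\in\Z[\lambda]\}\subset\R^2$. We denote by $\Sigma$ the closed quotient of $\R^3$ by the group generated by
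\begin{equation}\label{sol}
(x,y,t)\mapsto(x+a,\,y+\bar a,\,t)\quad(a\in\Z[\lambda]),\qquad (x,y,t)\mapsto(\lambda x,\,\lambda^{-1}y,\,t+1).
\end{equation}
This is the manifold used in \cite{MN}.

We also use the Maupertuis principle. Let $H$ be the quadratic form on covectors dual to $g$. A \emph{trajectory of energy $E$} is an orbit of the Hamiltonian $\frac12(H-E\Omega)$ on its zero level, that is, a curve $\gamma(s)$ with
\begin{equation}\label{mau}
\nabla_{\dot\gamma}\dot\gamma=\tfrac E2\grad\Omega,\qquad g(\dot\gamma,\dot\gamma)=E\,\Omega(\gamma).
\end{equation}
The second condition only has to be checked at one moment. Dividing the Hamiltonian by $\Omega$, we see that in the parameter $\int\Omega\,ds$ the trajectories are exactly the geodesics of $\Omega g$ whose velocity has square $E$. On a closed manifold this change of parameter does not affect completeness.

\subsection*{A counterexample of signature $(3,4)$.}
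Put $z=t+xy$. In the coordinates $q=(x,y,z)$ the maps \eqref{sol} are affine: they send $z$ to $z+\bar ax+ay+a\bar a$ and to $z+1$. Their linear parts preserve the lattice $\Lambda\oplus\Z$. Hence their cotangent lifts preserve the dual lattice in the fibers of $T^*\R^3$, as well as the flat metric $2\sum dq^idp_i$. Dividing the fibers of $T^*\Sigma$ by the dual lattice we get a closed manifold $N^6$. On $N\times\R/\Z$ we take the complete flat metric $g=2\sum dq^idp_i+d\theta^2$.

The vector field $X=\lambda^t(\partial_x+y\,\partial_z)$ equals $\lambda^t\partial_x$ in the coordinates $(x,y,t)$, so it descends to $\Sigma$. Choose a positive function $\Omega$ on $N$ which equals $1+2p(X)$ near the zero section. Along the zero section, $\Omega=1$ and $\frac12\grad\Omega=X$. With $\mu=\log\lambda$, consider the curve $q(s)$, $s>0$, given by
$$
x=\frac1{2s},\qquad y=\frac{3s}\mu,\qquad z=\frac3\mu\Bigl(\frac12-\log s\Bigr).
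$$
Along it $\lambda^t=s^{-3}$, and therefore $\ddot q=X(q)$. So the curve $(q,p,\theta)=(q(s),0,s)$ satisfies \eqref{mau} with $E=1$. It does not extend to $s=0$, since $t\to\infty$. Thus $\Omega g$ is incomplete.

\subsection*{A counterexample of signature $(2,5)$.}
On $\R^7$ consider the metric
$$
g=2\,dx\,dv+2\,dy\,du-2t\,dx\,dy+\tfrac13dt^2+\bigl(dw+\tfrac12(x\,dy-y\,dx)\bigr)^2+d\theta^2 .
$$
It is flat and complete, because the global change of coordinates
$$
\tilde t=t+\tfrac32xy,\quad \tilde u=u-\tfrac12x(t-w)-\tfrac14x^2y,\quad \tilde v=v-\tfrac12y(t+w)-\tfrac14xy^2
$$
brings it to the form $2\,dx\,d\tilde v+2\,dy\,d\tilde u+\frac13d\tilde t^{\,2}+dw^2+d\theta^2$. The maps
$$
(x,y,w)\mapsto\bigl(x+a,\ y+\bar a,\ w+\tfrac12(\bar ax-ay)+r\bigr),\qquad a\in\Z[\lambda],\ r\in\tfrac{\sqrt5}2\Z,
$$
and the translations of $(u,v)$ by $\Lambda$ and of $\theta$ by $\Z$ generate a group $\Gamma$ of isometries. It acts freely, properly discontinuously and cocompactly on each level set of $t$. It is normalized by the isometry
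$$
f(x,y,u,v,t,w,\theta)=\bigl(\lambda x,\ \lambda^{-1}y,\ \lambda(u+x),\ \lambda^{-1}(v+y),\ t+2,\ w,\ \theta\bigr).
$$
So $M=\R^7/\langle\Gamma,f\rangle$ is a closed complete flat manifold of signature $(2,5)$.

We construct $\Omega=1+2\omega$ together with a trajectory of energy $1$. Here $\omega=\sum_{k\ge k_0}\omega_k$, where $k_0$ is large, and $\omega_k$ is independent of $w$ and supported in the set where $\theta\in I_k=(-2^{-k},-2^{-k-1})$. The quantity $\dot w+\frac12(x\dot y-y\dot x)$ is conserved, and we take it to be zero. With $P=\dot v-t\dot y$ and $Q=\dot u-t\dot x$, the other equations of motion are
\begin{equation}\label{eq}
\begin{gathered}
\ddot x=\partial_v\omega,\quad \ddot y=\partial_u\omega,\quad \dot P=\partial_x\omega,\quad \dot Q=\partial_y\omega,\quad \ddot\theta=\partial_\theta\omega,\\
\ddot t=-3\dot x\dot y+3\,\partial_t\omega .
\end{gathered}
\end{equation}
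Each $\omega_k$ will be very small, but in resonance with the trajectory, and will give $\dot x$ a large kick. We arrange by induction that, at the moment when $\theta=-2^{-k}$,
\begin{equation}\label{ind}
\begin{gathered}
|\dot y-1|,\ |\dot\theta-1|,\ |P|\le\tfrac1{10}-2^{-k},\qquad 8^k\le-\dot x\le2\cdot8^k,\\
0\le t\le 8^k,\qquad 0\le\dot t\le8^k,\qquad |Q|\le100^k .
\end{gathered}
\end{equation}
For $k=k_0$ we start with $t=\dot t=\dot u=\dot v=0$, $\dot y=\dot\theta=1$ and $\dot x=-8^{k_0}$, so that $g(\dot\gamma,\dot\gamma)=1=\Omega$. Now assume \eqref{ind}. The symbols $O$ and $o$ below refer to $k\to\infty$. They, and the constant $c>0$, are uniform over all data satisfying \eqref{ind} and all values of the phase $\delta$ introduced below.

\emph{The function $\omega_k$.} First continue the curve with $\omega=0$. Then $\ddot t$ is a constant between $2\cdot8^k$ and $7\cdot8^k$, so $\dot t\ge c\,4^k$ when $\theta$ reaches the midpoint of $I_k$. Let $2j$ be the next even integer reached by $t$, and let $\theta_*,\nu,\eta$ be the values of $\theta,\dot t,\dot y$ at that moment. Then $\theta_*$ is within $O(4^{-k})$ of the midpoint, and
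$$
c\,2^k\le j\le2\cdot8^k,\qquad c\,4^k\le\nu\le2\cdot8^k .
$$
Put $\tau=t-2j$, $L=\lambda^j$, $K=2\pi L\nu\eta$, and
$$
\varphi=2\pi\bigl(L^{-1}(u-2jx)+L(v-2jy)\bigr),\qquad \varepsilon=\frac{8^{k+1}}{2\pi L}\sqrt{\frac K{2\pi}} .
$$
Since $L\ge\lambda^{c2^k}$, both $L^{-1}$ and $\varepsilon$ are $o(C^{-k})$ for every $C>0$. Fix a function $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac34,\frac34]$. For $\delta\in\R$ and $|\tau|<1$ put
$$
\omega_k=\varepsilon\,\chi\bigl(2\nu(\theta-\theta_*)\bigr)\,\chi(\tau)\,\sin(\varphi+\delta).
$$
The group $\Gamma$ changes $\varphi/2\pi$ by traces of elements of $\Z[\lambda]$, which are integers. So $\omega_k$, extended periodically in $\theta$ and invariantly under $f$, is a smooth function on $M$. As $\varphi\circ f^j=2\pi(u+v-jx-jy)$, its $C^r$-norm on $M$ is $O(\varepsilon(j+\nu)^r)$ for each $r$. These norms are summable in $k$. Hence $\Omega$ will be smooth, and positive if $k_0$ is large.

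\emph{The passage through $|\theta-\theta_*|\le\frac1{2\nu}$.} Consider the longest initial part of this passage on which $|\dot x|\le9^k$ and $|\tau|\le\frac34$. There we have
\begin{gather*}
\partial_t\omega=0,\qquad \partial_\theta\omega=O(\varepsilon\nu),\qquad \partial_u\omega=O(\varepsilon/L),\qquad \partial_v\omega=O(\varepsilon L),\\
\partial_x\omega=-2j\,\partial_u\omega,\qquad \partial_y\omega=-2j\,\partial_v\omega .
\end{gather*}
By \eqref{eq}, this part takes time $O(1/\nu)$, and $\dot y,\dot\theta,P$ change by $o(2^{-k})$. The sum $Q+2j\dot x$ is constant, so $Q$ changes by $O(72^k)$. The speed $\dot t$ differs from $\nu$ by $O(9^k/\nu)=o(\nu)$. Consequently,
\begin{equation}\label{tau}
\tau=\nu(\theta-\theta_*)/\dot\theta+o(1),
\end{equation}
and in particular $|\tau|<0.6$. We also have
$$
\dot\varphi=2\pi L(P+\tau\dot y)+2\pi L^{-1}(Q+\tau\dot x).
$$
This formula and its derivative, computed from \eqref{eq}, give
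\begin{equation}\label{phi}
\dot\varphi=2\pi L\bigl(P+\tau\dot y+o(1)\bigr),\qquad \ddot\varphi=K\bigl(1+o(1)\bigr).
\end{equation}
The increment of $\dot x$ is $2\pi\varepsilon L\int\psi\cos(\varphi+\delta)\,ds$, where $\psi=\chi(2\nu(\theta-\theta_*))$ has uniformly bounded variation because $\theta$ is monotone. Recall van der Corput's estimate \cite[Ch.~VIII, \S1]{St}: if $|\varphi^{(r)}|\ge B$ on an interval, where $r=2$, or $r=1$ and $\dot\varphi$ is monotone, then
$$
\Bigl|\int\psi e^{i\varphi}ds\Bigr|\le \mathrm{const}\cdot B^{-1/r}\Bigl(\sup|\psi|+\int|\dot\psi|\,ds\Bigr).
$$
With $r=2$ it gives $|\dot x|=O(8^k)<9^k$. Neither of the two bounds that we imposed is reached, so the above estimates hold during the whole passage.

\emph{The choice of $\delta$.} By \eqref{tau}, $\tau$ runs through an interval containing $[-0.4,0.4]$. By \eqref{phi}, $\dot\varphi$ vanishes at exactly one moment $s_*$, and $|\tau(s_*)|\le\frac19+o(1)$. Put $\sigma=\sqrt K(s-s_*)$. On every bounded $\sigma$-interval, $\varphi-\varphi(s_*)$ tends uniformly to $\sigma^2/2$, and $\psi=1$ for large $k$. By the estimate with $r=1$, the set $|\sigma|\ge R$ contributes $O(1/R)$ to $\int\psi e^{i\varphi}d\sigma$. Since $\int_\R e^{i\sigma^2/2}d\sigma=\sqrt{2\pi}\,e^{i\pi/4}$, the total increment of $\dot x$ is
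$$
8^{k+1}\bigl(\cos(\varphi(s_*)+\delta+\tfrac\pi4)+o(1)\bigr).
$$
The real number $\varphi(s_*)$ depends continuously and $2\pi$-periodically on $\delta$. So $\delta\mapsto\varphi(s_*)+\delta$ is onto $\R$, and we choose $\delta$ for which the cosine is $-1$. After the passage we then have $8^{k+1}\le-\dot x\le2\cdot8^{k+1}$. In the rest of $I_k$, which takes time less than $2^{-k}$, we have $\omega=0$ and $0<\ddot t=O(8^k)$. This proves \eqref{ind} for $k+1$.

Along the resulting trajectory $\dot\theta\ge0.9$ and $t\to\infty$ as $\theta\to0$. Thus $\Omega g$ is incomplete. Multiplying our two examples by flat tori of arbitrary signature, and replacing $g$ by $-g$ if necessary, we obtain all the signatures in (A).

\subsection*{There is no Lorentzian counterexample.}
Let $(M,g)$ be closed, Lorentzian and of constant curvature. Suppose that a trajectory $\gamma:[0,s_\infty)\to M$ with $s_\infty<\infty$ cannot be extended. Then $\dot\gamma$ leaves every compact subset of $TM$. With $\omega=\frac E2\Omega$, equations \eqref{mau} read $\nabla_{\dot\gamma}\dot\gamma=\grad\omega$ and $g(\dot\gamma,\dot\gamma)=2\omega$. We first show that $\dot\gamma$ has bounded components in a parallel frame along $\gamma$.

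Passing to a double cover if necessary, we choose a unit timelike vector field $T$. Write $\dot\gamma=\alpha T+\beta e$, where $e\perp T$ is a unit vector and $\beta\ge0$. Since $\beta^2-\alpha^2=2\omega$ is bounded, $|\alpha|$ and $\beta$ both tend to infinity. Changing the sign of $T$ and shortening the interval, we may assume $\alpha,\beta>0$. Put
$$
r=\alpha+\beta,\qquad U=\tfrac r2(e+T),\qquad V=\tfrac1r(e-T).
$$
The vectors $U,V$ are null, $g(U,V)=1$, and
\begin{equation}\label{frame}
\dot\gamma=U+\omega V,\qquad 2T=\tfrac2rU-rV .
\end{equation}
The space $W=\{U,V\}^\perp=\{T,e\}^\perp$ is positive definite. Denoting the covariant derivative along $\gamma$ by a prime, we have
$$
U'=\kappa U+A,\qquad V'=-\kappa V+B,\qquad A,B\in W .
$$
Differentiate \eqref{frame}. Pairing the first resulting equation with $V$, and projecting both to $W$, we get
$$
\kappa=g(\grad\omega,V),\qquad A+\omega B=(\grad\omega)_W,\qquad \tfrac2{r^2}A-B=\tfrac2r(\nabla_{\dot\gamma}T)_W .
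$$
The three right-hand sides are bounded, because $M$ is closed and $V$ and $\dot\gamma/r$ stay in a compact subset of $TM$. As $r\to\infty$, it follows that $\kappa$, $|A|$ and $|B|$ are bounded.

Choose an orthonormal frame $e_i$ of $W$ with $e_i'\perp W$. Then
$$
e_i'=-g(B,e_i)\,U-g(A,e_i)\,V .
$$
So the frame $(U,V,e_i)$ satisfies a linear differential equation with bounded coefficients. By Gronwall's inequality its components in a parallel orthonormal frame are bounded, and by \eqref{frame} so are those of $\dot\gamma$.

By \cite{Ca,Kl} the metric $g$ is complete. Hence the isometries of the universal cover $\tilde M$ act transitively on its bundle of orthonormal frames. The canonical form and the connection form define an invariant Riemannian metric on this bundle, which is therefore complete. By what we have proved, a parallel frame along a lift of $\gamma$ is a curve of finite length in this metric, so it converges. Then $\dot\gamma$ stays in a compact set. This contradiction proves (B).

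\subsection*{Lorentzian examples with prescribed types of incomplete geodesics.}
We take $M=\Sigma\times S^{n-3}$, $n\ge5$, and rescale $t$ so that the last map in \eqref{sol} shifts it by $10$. Write covectors as $p_t\,dt+p_x\,dx+p_y\,dy+\xi$, where $\xi$ is a covector on the unit sphere $S^{n-3}\subset\R^{n-2}$. Let $J(\xi)\in\R^3$ be its angular momentum for the rotations of the first three coordinates, and let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Take a positive function $h$ with $h(t+10)=\lambda h(t)$. Then $X=h\,p_x$ and $Y=p_y/h$ are well defined on $T^*M$. We define $g$ by its dual form
$$
H=p_t^2-\phi X^2-2aXY+b|\xi|^2-2(X\alpha+\varepsilon Y\beta)\cdot J ,
$$
where $a,b>0$, $\phi\ge0$ and $\alpha,\beta\in\R^3$ are $10$-periodic functions of $t$. Completing the square in $\xi$ shows that $H$ is Lorentzian for $\varepsilon=0$, hence for small $\varepsilon>0$. We fix such an $\varepsilon$. We also allow a $10$-periodic conformal factor $\Omega(t)$.

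To specify the coefficients, divide the $t$-axis into \emph{zones} $Z_i=[i,i+1]$. On $Z_i$ put $\tau=t-i-\frac12$, and call the part $|\tau|\le\frac14$ the \emph{core}. The functions $h,a,b,\Omega$ are constant on each core, and $\phi>0$ for $|\tau|\ge\frac14$. Let $\psi(\tau)\ge0$ equal $1$ on the core and vanish for $|\tau|\ge\frac13$. There are three kinds of zones.
\begin{itemize}
\item \emph{Filters}, $i\equiv0\pmod5$. Here $\alpha=\psi e_3$ and $\beta=0$. On the core, $\phi$ is convex and vanishes exactly for $|\tau|\le\frac18$.
\item \emph{Rotators}, $i\equiv1,4\pmod5$. Here $\phi=1$, $\beta=0$ and $\alpha=\kappa\psi e_1$, where the constant $\kappa$ is given by $\kappa\int\psi=\frac\pi2$.
\item \emph{Windows}, $i\equiv2,3\pmod5$. Here $\alpha=0$ and $\beta=\psi e_2$. On the core, $\phi=\tau^2$.
\end{itemize}

Along a trajectory of energy $E$, the quantities $p_x$, $p_y$, $\ell=2p_xp_y$ and $\rho=|\xi|^2\ge|J|^2$ are constant. Put $m(t)=E\Omega+a\ell-b\rho$, and let $m_i$ be its value on the core of $Z_i$. Then
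\begin{equation}\label{red}
\dot t^{\,2}=m+\phi X^2+2(X\alpha+\varepsilon Y\beta)\cdot J,\qquad \dot J=\pm(X\alpha+\varepsilon Y\beta)\times J,
\end{equation}
where the sign is fixed by conventions. We claim the following. \emph{Every incomplete trajectory satisfies}
\begin{equation}\label{crit}
\rho>0,\qquad \min(m_2,m_3)=\min(m_7,m_8)=0 .
\end{equation}
\emph{Conversely, every solution $(E,\ell,\rho)$ of \eqref{crit} with $\ell\ne0$ belongs to an incomplete trajectory.}

\emph{One visit to a zone.} Fix $E,p_y,\rho$ and $p_x\neq0$, and let $t$ be large. The constants below depend only on these four numbers and the metric. Note that $h$ changes by a bounded factor over a period. During a visit to a zone, $J$ rotates about the axis $e_3$, $e_1$ or $e_2$ of that zone. So \eqref{red} takes the form $\dot t^{\,2}=D(t)$, and $\ddot t=\frac12D'(t)$. Outside the core, $D\ge c\,h^2$ with $c>0$.

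In a rotator, $D=X^2(1+O(1/h))$. The zone is crossed in time $O(1/h)$, and $J$ turns about $e_1$ through the angle
$$
\pm\int_{Z_i}\kappa\psi X\,\frac{dt}{\sqrt D}=\pm\frac\pi2\operatorname{sign}p_x+O(1/h).
$$
So $J$ becomes $RJ+O(1/h)$, where $R$ is a quarter turn about $e_1$ which is \emph{the same for both directions of crossing}.

On the core of a filter, $D=\phi X^2+\eta$ with the constant $\eta=m_i+2XJ_3$. If $\eta>0$, the filter is crossed, and this takes time at least $\frac14\eta^{-1/2}$. If $\eta<0$, convexity gives $D(t)\ge|\eta|\,|t-t_0|$ between the edge of the core and the nearest zero $t_0$ of $D$, so the trajectory is reflected. In both cases the visit takes time $O(h^{-1/2})$ if $|\eta|\ge c\,h$.

On the core of a window, $D=\tau^2X^2+\eta$ with $\eta=m_i+2\varepsilon YJ_2=m_i+O(1/h)$. The trajectory crosses if $\eta>0$ and is reflected if $\eta<0$. If $|\eta|\ge c/h$, the visit takes time $O(h^{-1}\log h)$ and changes $J$ by $O(1/h)$.

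If $\eta=0$ in a filter or a window, the trajectory approaches a multiple zero of $D$ and never leaves the zone.

\emph{Necessity of \eqref{crit}.} Suppose a trajectory cannot be extended to some finite time. Then $(p_t,X,Y,\xi)$ tends to infinity, and so $|t|\to\infty$ by \eqref{red}. If $t\to-\infty$ or $p_x=0$, then $X$ is bounded. In that case $\dot t$ is bounded in the rotators, and crossing infinitely many of them takes infinite time. Hence $t\to+\infty$ and $p_x\ne0$. The times spent crossing filters tend to zero, so $XJ_3\to+\infty$ along these crossings. In particular $\rho>0$. Since all distant windows are crossed, $m_2,m_3,m_7,m_8\ge0$.

Suppose that $m_2,m_3>0$; the case $m_7,m_8>0$ is identical. Take a large $i$ divisible by $10$, and consider the last moment at which $t=i$. After it the trajectory crosses the filter $Z_i$, with $XJ_3$ large and positive. It then crosses a rotator, two windows and another rotator, and $J_3$ becomes $-J_3+O(1/h)$. So at the filter $Z_{i+5}$ the number $XJ_3$ is large and negative, and the trajectory is reflected with $J_3$ unchanged. It crosses the same four zones backwards, which restores the original value of $XJ_3$ at $Z_i$ up to $O(1)$. Therefore it crosses $Z_i$ and returns to $t=i$, a contradiction. This proves \eqref{crit}.

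\emph{Sufficiency.} Given a solution of \eqref{crit} with $\ell\ne0$, take $p_x=1$ and $p_y=\ell/2$. Start at $t=10k_0$, with $k_0$ large, $\dot t>0$, $|\xi|^2=\rho$ and $J=\sqrt\rho\,e_3$. After $d$ crossings of rotators we call $R^de_3$ the \emph{state}. Suppose for the moment that, outside the rotators, $J/\sqrt\rho$ stays within distance $\frac12$ of the state.

Then a filter lets the state $e_3$ through and reflects $-e_3$, with $|\eta|\ge c\,h$. A window with $m_i>0$ lets both states $\pm e_2$ through. A window with $m_i=0$ lets $(\operatorname{sign}p_y)e_2$ through and reflects the opposite state, with $|\eta|\ge c/h$. By \eqref{crit}, each pair of adjacent windows, entered from either side, lets exactly one of the states $Re_3$ and $R^3e_3=-Re_3$ through and sends the other back. Consider the trajectory just after it has crossed a filter in the state $e_3$.
\begin{itemize}
\item If $Re_3$ is let through, it crosses the windows, is reflected by the next filter in the state $R^2e_3=-e_3$, and is sent back by the windows in the state $R^3e_3$.
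\item Otherwise it is sent back by the windows in the state $Re_3$, is reflected in the state $-e_3$ by the filter it came from, and crosses the windows in the state $R^3e_3$.
\end{itemize}
In both cases it then reaches the next filter in the state $R^4e_3=e_3$ and crosses it. This cycle increases $t$ by $5$ and takes time $O(h^{-1/2})$.

The rotations in filters and windows fix the current state. So one cycle increases the distance from $J/\sqrt\rho$ to the state by $O(1/h)$. The sum of these errors is $O(\lambda^{-k_0})$, which justifies our supposition by induction. The sum of the times is finite while $t\to\infty$, so the trajectory is incomplete. The claim is proved.

\emph{The choice of $a$ and $b$.} First let $\Omega=1$. If $a=b=1$, then \eqref{crit} reads $\ell=\rho-E$, $\rho>0$, and there are incomplete geodesics of all three types. Next take $\sigma_1,\sigma_2\in(-1,1)$, and let $(a,b)$ equal
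$$
\bigl(\tfrac12,\tfrac{1+\sigma_1}2\bigr),\qquad (2,\,2-\sigma_2),\qquad (1,1),\qquad (1,1)
$$
on the cores of $Z_2,Z_3,Z_7,Z_8$, respectively. The condition on $m_7,m_8$ again gives $\ell=\rho-E$, and then
$$
m_2=\tfrac12(E-\sigma_1\rho),\qquad m_3=\sigma_2\rho-E .
$$
If $\sigma_1>\sigma_2$, then \eqref{crit} has no solution and $g$ is complete. If $\sigma_1\le\sigma_2$, the solutions are $E=\sigma_1\rho$ and $E=\sigma_2\rho$, and they have $\ell>0$. Choosing $\sigma_1\le\sigma_2$ in $\{-\frac12,0,\frac12\}$, we obtain every set consisting of one or two types.

Finally, take the complete metric with $\sigma_1=-\frac14$ and $\sigma_2=-\frac12$. Let $\Omega$ equal $\frac12$ on the core of $Z_2$ and $1$ on the cores of $Z_3,Z_7,Z_8$. For $E=-\frac\rho2$ and $\ell=\frac{3\rho}2$ we get $m_2=\frac\rho8$ and $m_3=m_7=m_8=0$. Thus $\Omega g$ is timelike incomplete, and (C) is proved.

\begin{remark}
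By (A) and (B), in each dimension $n\ge7$ the answer to the Candela--S\'anchez question is positive exactly for Riemannian and Lorentzian metrics and their negatives. We do not decide the signatures $(2,2)$, $(2,3)$, $(2,4)$ and $(3,3)$. The proof of (B) breaks down in higher index because $W$ is no longer definite.
\end{remark}

\begin{remark}
The proof of (B) also works for closed complete locally symmetric Lorentzian manifolds. One replaces the frame bundle of $\tilde M$ by a holonomy subbundle, on which the transvections act transitively. By a theorem of S. Allout and M. Hanounah \cite{AH}, every closed locally symmetric Lorentzian manifold is complete, so (B) extends to this class.
\end{remark}

\begin{remark}
Besides the mapping torus of \cite{MN}, we have borrowed the following. The complete affine structure on $\Sigma$ with coordinate $z=t+xy$ goes back to L. Auslander, see \cite{FG}. The metric $2\sum dq^idp_i$ is its Riemann extension \cite{PW}. The use of a rapidly decreasing sequence of resonant perturbations is in the spirit of the Anosov--Katok constructions in dynamics. The metric on the frame bundle in the proof of (B) is the one used by B. G. Schmidt \cite{Sc} to define b-completeness.
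\end{remark}

\end{document}
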